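# Depth Uncertainty and the Fragility of Supply Networks

Claude

*Autonomous unpublished manuscript*

*We determine when private investment leaves a deep supply network on the verge of collapse. In the model of Elliott, Golub, and Leduc (2022), we characterize equilibrium for every number $m\ge2$ of inputs and $n\ge2$ of suppliers per input, with explicit thresholds and no single-peakedness assumption. Their fragile regime depends on the shape of the depth distribution and can be empty, contrary to their main theorem. We bound its width sharply. When firms observe their own depth, the distribution no longer matters: a fragile regime then exists if and only if $m\ge3$ or $n\le3$.* (*JEL* D21, D85, L14)

Consider a carmaker deciding how much to spend on its relationships with parts suppliers. The spending pays off only if those suppliers can produce, which depends on many further tiers of firms. The carmaker may or may not know how many tiers there are. This paper shows that this knowledge can decide whether equilibrium supply networks are fragile.

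Our starting point is Elliott, Golub, and Leduc (2022), henceforth EGL. In their model, the output of a deep network jumps when relationship strength crosses a critical level, the *precipice*. Their Theorem 1 states that as productivity rises, equilibrium is first unproductive, then on the precipice for a nondegenerate interval of productivities, and finally above it. The theorem requires at least three inputs, and assumes that profit has a single interior peak (their Assumption 1). Their footnote 24 suggests, on numerical evidence, that two inputs suffice.

One would like this conclusion to hold for all $m,n\ge2$ and all depth distributions, without Assumption 1. We show how much of that statement is true.

First, we remove both restrictions. One explicit function gives the thresholds between regimes (Theorem 1).

Second, we show that EGL's conclusion needs a further hypothesis even when $m\ge3$. If depth is widely dispersed, as in their geometric example, and total gross profit rises with reliability, the critical interval is empty. The interval does exist if depth has a fixed distribution around a large mean, provided $m\ge3$ or $n\le3$. For $m=2$ and $n\ge4$, it can be empty for every depth distribution (Theorem 2). We also find the exact rate at which dispersion closes the interval (Theorem 3).

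Third, we recover the three regimes, with no condition on the depth distribution, when firms know their depth. Equilibrium reliability is then unique, and a fragile regime exists exactly when $m\ge3$ or $n\le3$. In that regime, shocks are amplified exponentially along the supply chain (Theorem 4).

The reason depth matters is that a network on the precipice has no typical supplier. Shallow tiers work about as well as they do at the top of the precipice, while deep tiers do not work at all. Proofs are in the Appendix.

## I. Model: A Regular Supply Network

The network is EGL's. There is a unit mass of firms, each with a depth $d\in\mathbb Z_+$ drawn from a distribution $\mu$. Depth-0 firms always function. A firm of depth $d\ge1$ needs $m\ge2$ inputs and has $n\ge2$ potential suppliers of each, all of depth $d-1$. Its relationships operate independently, with a probability called its *strength*. It functions if, for each input, it has an operating relationship with a functioning supplier.

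Let
$$\phi(z)=\big(1-(1-z)^n\big)^m .$$
If all firms have strength $x$, the reliability of tier $d$ and aggregate *reliability* are given by
$$s_0(x)=1,\qquad s_d(x)=\phi\big(xs_{d-1}(x)\big),\qquad \rho(x,\mu)=\sum_d\mu(d)s_d(x).$$

We fix a sequence $(\mu_\tau)$ that is *deep*, meaning $\mu_\tau(\{0,\dots,D\})\to0$ for every $D$. We call depth *dispersed* if $\max_d\mu_\tau(d)\to0$, and *deterministic* if each $\mu_\tau$ is a point mass. Geometric distributions with growing means are dispersed.

## II. Supplier Reliability at a Given Strength

### A. *The Precipice*

Put $\psi(z)=z\phi'(z)$. Let $e=\psi/\phi$ and $\eta=z\psi'/\psi$ be the elasticities of $\phi$ and $\psi$.

LEMMA 1:

(*i*) *Both $e$ and $\eta$ have negative derivatives on $(0,1)$ and tend to $m$ at $0$. There is a unique $z_c$ with $e(z_c)=1$.*

(*ii*) *The tangent to $\phi$ at any $z\ge z_c$ lies weakly above $\phi$ on all of $[0,1]$.*

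(*iii*) *The number $b:=-\eta(z_c)$ exceeds $-1$. It is positive if $m\ge3$ or $n\le3$, and negative if $m=2$ and $n\ge4$.*

Define
$$r_c=\phi(z_c),\qquad x_c=z_c/r_c,\qquad \xi(s)=\phi^{-1}(s)/s,\qquad \Psi=\psi\circ\phi^{-1}.$$
Then $\Psi(r_c)=r_c$ and $\Psi'(r_c)=-b$. The function $\xi$ falls to $x_c$ on $(0,r_c]$ and rises to $1$ on $[r_c,1]$.

The positive fixed points of $s\mapsto\phi(xs)$ solve $\xi(s)=x$. Hence $s_d(x)$ decreases to a limit $s_\infty(x)$, which is zero for $x<x_c$ and is otherwise the root of $\xi(s)=x$ in $[r_c,1]$. This jump at $x_c$ is EGL's precipice. The strength that yields reliability $r$ in a deep network is
$$\chi(r)=\xi(\max\{r,r_c\}).$$

### B. *The Distribution of Supplier Reliability*

Let $S=s_{d-1}(x)$ be the reliability of a random firm's suppliers, with $S=0$ if $d=0$. Incentives depend on the law of $S$, which we now describe.

The map $R(s)=\phi(x_cs)$ is an increasing homeomorphism of $[0,r_c]$, with $R(s)<s$ in the interior. So there is a continuous, strictly decreasing function $U$ on $\mathbb R$ with
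$$U(t+1)=R(U(t)),\qquad U(-\infty)=r_c,\qquad U(+\infty)=0.$$
For $r\in(0,r_c)$, choose $t$ so that $\sum_d\mu(d)U(d-t)=r$, and let $\nu_r^\mu$ be the law of $U(d-1-t)$ when $d\sim\mu$. For $r\in[r_c,1)$, let $\nu_r^\mu$ be the point mass $\delta_r$. Translating $\mu$ leaves these laws unchanged.

PROPOSITION 1: *The maps $r\mapsto\nu^\mu_r$ are equicontinuous in the weak topology. Hence every deep sequence has a subsequence along which $\nu_r^{\mu_\tau}$ converges to a limit $\nu_r$ for all $r\in(0,1)$. Along that subsequence, if $\rho(x_\tau,\mu_\tau)\to r\in(0,1)$, then $x_\tau\to\chi(r)$ and the law of $S$ converges to $\nu_r$.*

We assume from now on that the limits $\nu_r$ exist. This is automatic for translates of one distribution. It is also automatic under dispersion, because $U(d-t)$ lies in a given compact subset of $(0,r_c)$ for only boundedly many $d$. Under dispersion, therefore,
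$$\nu_r=\frac r{r_c}\,\delta_{r_c}+\Big(1-\frac r{r_c}\Big)\delta_0\qquad(r\le r_c).\tag{1}$$

## III. Investment in Relationship Strength

### A. *Payoffs and Regimes*

Before learning its depth, each firm chooses a strength $y\in[\underline x,1]$ at cost $C(y)/\kappa$. Here $\underline x\in[0,x_c)$ is baseline strength and $\kappa>0$ is productivity. A functioning firm earns $g(r)$ when reliability is $r$. We maintain the following conditions from EGL's Properties B′ and C.

**Costs:** $C(\underline x)=C'(\underline x)=0$, $C'$ is convex, $C''$ is continuous and positive on $(\underline x,1)$, and $C'(y)\to\infty$ as $y\to1$.

**Profits:** $g:[0,1]\to\mathbb R_+$ is strictly decreasing and continuously differentiable.

If $S$ has law $\nu$, a firm maximizes[1]
$$\pi(y)=A\int\phi(ys)\,\nu(ds)-C(y),\qquad A=\kappa g(r).\tag{2}$$
We call $A$ the *prize*. A *symmetric equilibrium* is a strength that maximizes (2) when all firms choose it. Let $x^*_\tau(\kappa)$ be the greatest one, or $\underline x$ if there is none, and let $r^*_\tau(\kappa)$ be its reliability. The greatest equilibrium is the one EGL select.[2]

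[1] All suppliers of a firm share one depth, so the expectation is taken outside the $m$th power. Only then does a firm that chooses $x$ function with probability $\rho(x,\mu)$.

[2] They select by welfare, $h(r)-C(x)/\kappa$, and identify the result with the greatest equilibrium. When $h'\ge g$ this is immediate. For equilibria $x_1<x_2$, the unprofitability of deviating from $x_2$ to $x_1$ gives $(C(x_2)-C(x_1))/\kappa\le g(r_2)(r_2-r_1)<h(r_2)-h(r_1)$.

DEFINITION 1: *As $\tau\to\infty$, a productivity $\kappa$ is*

- ***unproductive*** *if $x^*_\tau\to\underline x$ and $r^*_\tau\to0$;*
- ***critical*** *if $x^*_\tau\to x_c$ and $\liminf r^*_\tau>0$;*
- ***noncritical*** *if $\liminf x^*_\tau>x_c$.*

A *shock* of size $\epsilon$ replaces each strength $y$ by $(y-\epsilon)^+$ after investments are sunk. A superscript $\epsilon$ denotes a value after the shock.

DEFINITION 2: *A sequence of equilibria with $\liminf r_\tau>0$ is* ***fragile*** *if $r^\epsilon_\tau\to0$ for every $\epsilon>0$. It is* ***robust*** *if $\lim_{\epsilon\to0}\limsup_\tau(r_\tau-r_\tau^\epsilon)=0$.*

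Away from $x_c$, the functions $\rho(\cdot,\mu_\tau)$ converge locally uniformly to $s_\infty$. So critical equilibria are fragile and noncritical ones are robust.

### B. *When the First-Order Condition Suffices*

For $x\in(\underline x,1)$ and $\nu\ne\delta_0$, exactly one prize makes $x$ a stationary point of (2), namely
$$A(x,\nu)=\frac{xC'(x)}{\int\psi(xs)\,\nu(ds)}.$$
Call $(x,\nu)$ *admissible* if $x$ maximizes (2) at this prize. Call it *strictly admissible* if $x$ is the only maximizer and $\pi''(x)<0$.

LEMMA 2: *Among such pairs, admissibility is a closed condition and strict admissibility is an open one. Moreover:*

(*i*) *If $xs\ge z_c$ for $\nu$-almost every $s>0$, then $(x,\nu)$ is strictly admissible.*

(*ii*) *If $A>0$ and $\nu\neq\delta_0$, then $\pi'(y)/y^{m-1}$ has a negative derivative at each $y\in(\underline x,1)$ with $(m-2)y\le(m-1)\underline x$. So if $\underline x\ge\frac{m-2}{m-1}$, best responses are unique and every pair is strictly admissible.*

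(*iii*) *If $(x,\delta_s)$ is admissible and $s'>s$, then $(x,\delta_{s'})$ is strictly admissible.*

Part (i) replaces EGL's Assumption 1. At any common strength $x\ge x_c$, every tier has reliability at least $r_c$. The first-order condition is then sufficient, however many local peaks profit has.

## IV. Equilibrium Fragility

### A. *The Thresholds*

Say that $r\in(0,1)$ is (strictly) admissible if $(\chi(r),\nu_r)$ is. By Lemma 2, every $r\ge r_c$ is strictly admissible. The productivity that supports reliability $r$ is
$$K(r)=\frac{\chi(r)\,C'(\chi(r))}{g(r)\,M(r)},\qquad M(r)=\int\psi(\chi(r)s)\,\nu_r(ds).\tag{3}$$
The function $K$ is continuous. Since $M(r)\le mr$ and $C'$ is unbounded, it diverges at both ends of $(0,1)$. We can therefore define
$$\underline\kappa=\min\{K(r):r\text{ admissible}\},\qquad \overline\kappa=\min_{r\ge r_c}K(r),$$
and $0<\underline\kappa\le\overline\kappa$. For $r\ge r_c$ we have $M=\Psi$, so $\overline\kappa$ does not depend on the depth distribution. If $b>0$, then $K$ is strictly increasing on $[r_c,1)$ and
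$$\overline\kappa=K(r_c)=\frac{x_cC'(x_c)}{r_c\,g(r_c)}.\tag{4}$$

**Condition O:** Every reliability above an admissible one is strictly admissible.

THEOREM 1: *Let $m,n\ge2$.*

(*i*) *Every $\kappa<\underline\kappa$ is unproductive.*

(*ii*) *Under Condition O, every $\kappa\in(\underline\kappa,\overline\kappa)$ is critical.*

(*iii*) *Every $\kappa>\overline\kappa$ is noncritical.*

*In cases (ii) and (iii), for large $\tau$, an equilibrium exists and $x^*_\tau$ is strictly increasing on $[\kappa,\infty)$. In case (i), an equilibrium exists for large $\tau$ if $\underline x>0$.*

*Condition O holds if depth is dispersed or deterministic. It holds for every depth distribution if $\underline x\ge\frac{m-2}{m-1}$, and thus whenever $m=2$.*

Section VB shows that part (ii) can fail without Condition O.

### B. *When There Is a Critical Regime*

Theorem 1 does not assert that $\underline\kappa<\overline\kappa$. To address this, let $G(r)=rg(r)$ denote total gross profit.

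THEOREM 2:

(*i*) *If depth is dispersed, then*
$$\underline\kappa=\min\Big\{\overline\kappa,\ \frac{x_cC'(x_c)}{\max_{r\le r_c}G(r)}\Big\}.$$
*In particular, $\underline\kappa=\overline\kappa$ if $G$ is nondecreasing. When $m\ge3$ or $n\le3$, there is a nondegenerate interval of critical productivities if and only if $G(r)>G(r_c)$ for some $r<r_c$.*

(*ii*) *Suppose $m\ge3$ or $n\le3$, and the $\mu_\tau$ are translates of one distribution with finite mean. Then for some $\kappa'<\overline\kappa$, every $\kappa\in(\kappa',\overline\kappa)$ is critical.*

(*iii*) *Suppose $m=2$ and $n\ge4$. There is $\beta>0$, depending only on $n$, such that if $|g'|\le\beta g$, then no productivity is critical, whatever the depth distributions.*

*The Reasons behind the Theorem.*—Under (1), a fraction $r/r_c$ of firms have suppliers of reliability $r_c$, and the others gain nothing from investing. Since $\psi(z_c)=r_c$, this gives $M(r)=r$. The first-order condition on the precipice becomes
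$$\kappa\, r g(r)=x_cC'(x_c).\tag{5}$$
A fall in productivity can thus be absorbed by a fall in reliability only if the latter raises total gross profit.

EGL's Figure 6 instead draws the best response as a function of a single supplier reliability. That is accurate above the precipice, where $\nu_r=\delta_r$, but not on it.

*A Counterexample.*—Take $m=3$, $n=2$, $\underline x=1/2$, $g(r)=2-r$, output $h(r)=2r$, and any cost satisfying EGL's Property B′. Here $x_c\approx0.904$. Let $\mu_\tau$ spread mass $1-1/\tau$ uniformly over $\{\tau,\dots,2\tau\}$ and the remainder over all depths.

Every hypothesis of EGL's Theorem 1 holds, with Assumption 1 following from Lemma 2(ii). But $G$ is increasing. So every $\kappa<\overline\kappa$ is unproductive and every $\kappa>\overline\kappa$ is noncritical, which contradicts that theorem.[3]

[3] We read their thresholds as independent of the tolerance $\epsilon$ in their statement. Their notation says so, and their Proposition 3 requires it.

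An increasing $G$ is a natural case: it arises whenever gross profit is a fixed share of output. The next result measures how quickly dispersion then removes the critical regime. Let $\alpha=-r_cg'(r_c)/g(r_c)$.

THEOREM 3: *Suppose $m\ge3$ or $n\le3$, and $G'>0$ on $[0,r_c]$. Put $\Lambda=2(\alpha+b)/(1+b)$. Uniformly over deep sequences with $\mu_\tau(d)\le a$ for all $d$ and $\tau$,*
$$\overline\kappa/\underline\kappa-1\le(\Lambda+o(1))\,a\log(1/a)\qquad\text{as }a\to0 .$$
*The constant is optimal. If depth is uniform over $L$ consecutive values, there is a critical interval $(\kappa_L,\overline\kappa)$ with $\overline\kappa/\kappa_L-1\sim\Lambda(\log L)/L$.*

### C. *Firms That Know Their Depth*

Now let each firm observe its depth before investing. A profile specifies a distribution $\sigma_d$ of strengths for each tier $d\ge1$, common to all products. Then
$$s_d=\int\phi(ys_{d-1})\,\sigma_d(dy),\qquad r=\sum_d\mu_\tau(d)s_d.$$
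The profile is an equilibrium if every $\sigma_d$ is supported on the maximizers of $\kappa g(r)\phi(ys_{d-1})-C(y)$. We make no selection among equilibria.

THEOREM 4: *Let $m,n\ge2$. For each $\kappa$ and $\tau$, an equilibrium exists and all equilibria have the same reliability. That reliability converges to a limit that is the same for all deep sequences. The limit is positive exactly when $\kappa$ exceeds a threshold $\kappa_0>0$.*

(*i*) *If $m\ge3$ or $n\le3$, then $\kappa_0<\overline\kappa$, with $\overline\kappa$ given by (4). Equilibria are fragile for $\kappa\in(\kappa_0,\overline\kappa)$ and robust for $\kappa>\overline\kappa$. For each $\kappa$ in the fragile interval there are $D$ and $\lambda>1$ such that, for all large $\tau$,*
$$s_d^\epsilon\le\exp\big(-\epsilon\lambda^{d-D}\big)\qquad\text{for all }d\ge D,\ \epsilon\in(0,1).\tag{6}$$

(*ii*) *If $m=2$ and $n\ge4$, equilibria are robust for all $\kappa>\kappa_0$.*

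When $b>0$, a firm near the top of the precipice invests more if its suppliers are less reliable. With known depth, this response occurs tier by tier. It lets reliability settle at a level below $r_c$, which would be unstable if strengths were held fixed. After a shock, strengths are fixed, so the loss compounds at every tier.

## V. Discussion of the Assumptions

We return to the case in which firms do not know their depth.

### A. *Symmetry*

One might hope to restore the critical regime by letting identical firms invest differently. Under dispersion, this does not happen.

PROPOSITION 2: *Let depth be dispersed, and fix $\kappa$. Let $\sigma_\tau$ be equilibrium distributions of strengths, common to all products, with reliability bounded away from zero. Then $\sigma_\tau$ is a point mass for all large $\tau$.*

### B. *The Order of the Regimes*

PROPOSITION 3: *For $m=3$ and any $n\ge2$, there are costs, profits, and depth distributions for which an open interval of critical productivities lies below an open interval of unproductive ones.*

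Thus no theorem can order the three regimes of symmetric equilibrium in every environment. When Condition O fails, Lemma 3 in the Appendix still describes equilibria in terms of $K$.

### C. *Shocks That Are Not Infinitesimal*

Let $b>0$. For $\kappa>\overline\kappa$, the limit strength is $x^*=\chi(r)$, where $r>r_c$ solves $K(r)=\kappa$. As $r\downarrow r_c$, Taylor expansion gives
$$\frac{\chi(r)}{x_c}-1\sim\frac{1+b}2\Big(\frac r{r_c}-1\Big)^2,\qquad \frac{K(r)}{\overline\kappa}-1\sim(\alpha+b)\Big(\frac r{r_c}-1\Big).$$
So $x^*-x_c$ is of order $(\kappa-\overline\kappa)^2$. Even when the critical regime is empty, a shock of size $\epsilon$ destroys production on a range of productivities whose length is of order $\sqrt\epsilon$. A weaker form of EGL's bunching near the precipice therefore survives.

## VI. Related Literature

The model, the precipice, the three regimes, and the role of strategic substitutes for $m\ge3$ are due to EGL. Elliott and Golub (2022) survey the surrounding work. EGL's Proposition 4 lets firms know whether their depth exceeds a fixed bound, and takes fragility in the baseline model as a hypothesis. Theorem 4 needs no such hypothesis. We know of no earlier resolution of the two-input case, or of the dependence on the depth distribution.

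Elliott, Golub, and Leduc (2023) use the same technology with strength as a public good. There the steepness of the precipice itself creates incentives. Titton (2024) studies firms that know their tier in a single-input chain with correlated risk, and treats equilibrium as a dynamical system in depth, as we do in Section IVC. Brummitt et al. (2017) and Acemoglu and Tahbaz-Salehi (2024) study other mechanisms of endogenous fragility.

Several of our tools are classical. Iterated S-shaped reliability functions go back to Moore and Shannon (1956). Slow passage near a vanishing fixed point appears in Pomeau and Manneville (1980). The comparison of best responses in Theorem 4 is an instance of Topkis (1978).

## VII. Concluding Discussion

The technology determines whether there is a precipice. Whether firms end up on it also depends on what they know about their place in the network. Suppose depth is dispersed, $G$ is increasing, and $m\ge3$. At productivities just below $\overline\kappa$, uninformed firms produce almost nothing, while informed firms produce but are fragile.

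Our results concern regular networks and strategies common to all products, and we have not classified the threshold productivities themselves. Heterogeneous product networks remain open.

## Appendix: Proofs

### A. *Technology and Best Responses*

PROOF OF LEMMA 1:

Put $w=z/(1-z)$ and $Q(w)=\int_0^1(1+tw)^{n-1}dt$. Differentiation gives
$$e=\frac m{Q(w)},\qquad \eta=1+\Big(1-\frac1m\Big)e-(n-1)w .$$
This proves (i). It also shows that $\phi(z)/z$ increases up to $z_c$ and decreases afterward.

On $[z_c,1]$, the derivative $\phi'=e\cdot\phi/z$ is decreasing. So the function equal to $z/x_c$ on $[0,z_c]$ and to $\phi$ on $[z_c,1]$ is a differentiable concave majorant of $\phi$. This gives (ii).

For (iii), the identity $ze'=e(\eta-e)$ shows that $\eta(z_c)<1$, so $b>-1$. Let $k=2-1/m$, and let $w_c$ correspond to $z_c$. Then $b=(n-1)w_c-k$ and $Q(w_c)=m$. Hence $b$ has the sign of $m-q_n$, where
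$$q_n=\int_0^1\Big(1+\frac{tk}{n-1}\Big)^{n-1}dt .$$
This increases in $n$ and is less than $(\exp k-1)/k$. The bound is below $2.6$ for $m=3$ and below $3.2$ for every $m$. So $b>0$ when $m\ge3$. For $m=2$, we have $q_2=7/4$, $q_3=31/16$, and $q_4=65/32>2$. ∎

PROOF OF PROPOSITION 1:

The variables $U(d-t)$ are pointwise ordered in $t$, including the constant $r_c$ at $t=\infty$. So the $L^1(\mu)$ distance between two of them is the difference of their means. Since $U(d-1-t)=R^{-1}(U(d-t))$ and $R^{-1}$ is uniformly continuous, equicontinuity follows. Arzelà–Ascoli gives the subsequence.

For the last claim, we may pass to further subsequences. Suppose $x_\tau\to x$. Since $r>0$, we have $x\ge x_c$.

*Case 1: $x_\tau\ge x_c$ for all $\tau$.* For $d\ge D$,
$$s_\infty(x_\tau)\le s_d(x_\tau)\le s_D(x_\tau).$$
Both bounds tend to $s_\infty(x)$ as $\tau\to\infty$ and then $D\to\infty$. Hence $r=s_\infty(x)$, $x=\chi(r)$, and $S\to r$ in probability.

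*Case 2: $x_\tau<x_c$ for all $\tau$.* Then $x=x_c$. Let $N_\tau$ be the first $d$ with $s_d(x_\tau)\le r_c/2$. Then $N_\tau\to\infty$, and $s_{N_\tau}(x_\tau)\in[\phi(x_\tau r_c/2),r_c/2]$. We may assume that this value converges to some $U(u)$. Iterating the recursion forward and backward gives
$$s_{N_\tau+k}(x_\tau)\to U(u+k)\qquad\text{for each }k\in\mathbb Z.$$

Given $\delta>0$, choose $D$ and $k$ with $s_D(x_c)<r_c+\delta$, $U(u-k)>r_c-\delta$, and $U(u+k)<\delta$. Put $t_\tau=N_\tau-u$. By monotonicity in $d$, for large $\tau$,
$$|s_d(x_\tau)-U(d-t_\tau)|\le2\delta\qquad\text{for all }d\ge D.$$
Thus $r'_\tau=\sum_d\mu_\tau(d)U(d-t_\tau)$ tends to $r$, and $r\le r_c$. The law of $S$ is asymptotic to $\nu^{\mu_\tau}_{r'_\tau}$, which tends to $\nu_r$ by equicontinuity. ∎

PROOF OF LEMMA 2:

Let $(x_k,\nu_k)\to(x,\nu)$, with associated payoffs $\pi_k$ and $\pi$. The difference $\pi_k-\pi$ is a polynomial of degree at most $mn$ whose coefficients tend to zero. Closedness follows.

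Suppose $(x,\nu)$ is strictly admissible. Then $\pi''$ is bounded below zero on an interval around $x$, and $\pi$ is bounded below $\pi(x)$ outside that interval. For large $k$, the same holds for $\pi_k$ and its stationary point $x_k$. This gives openness.

(i) By Lemma 1(ii), the benefit term in (2) lies below its tangent at $x$. Since $C''>0$, stationarity implies strict admissibility.

(ii) Write
$$\frac{\pi'(y)}{y^{m-1}}=A\int_{s>0}s^m\frac{\psi(ys)}{(ys)^m}\,\nu(ds)-\frac{C'(y)}{y-\underline x}\cdot\frac{y-\underline x}{y^{m-1}} .$$
The integral has a negative derivative because $\eta<m$. The ratio $C'(y)/(y-\underline x)$ is nondecreasing by convexity of $C'$. The last ratio is nondecreasing where $(m-2)y\le(m-1)\underline x$.

(iii) For $\nu=\delta_s$,
$$\pi(y)-\pi(x)=xC'(x)\int_x^y\frac{\psi(us)}{\psi(xs)}\frac{du}u-\big(C(y)-C(x)\big).$$
The elasticity of $\psi(us)/\psi(xs)$ in $s$ is $\eta(us)-\eta(xs)$, which has the sign of $x-u$. So the right side strictly decreases in $s$ for each $y\ne x$. So does $\pi''(x)=C'(x)(\eta(xs)-1)/x-C''(x)$. ∎

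### B. *Unknown Depth*

LEMMA 3:

(*i*) *Suppose symmetric equilibria $x_\tau$ at productivity $\kappa$ have reliabilities tending to $r$ along a subsequence. Then either $r=0$ and $x_\tau\to\underline x$, or $r$ is admissible, $K(r)=\kappa$, and $x_\tau\to\chi(r)$.*

(*ii*) *Let $I$ be a compact interval of strictly admissible reliabilities, with $\min_IK<\kappa<\max_IK$. For large $\tau$, some equilibrium has reliability in $I$.*

(*iii*) *Suppose all of $[r',1)$ is strictly admissible and $K(r')<\kappa'$. For large $\tau$, equilibria exist on $[\kappa',\infty)$. On that range, $r^*_\tau>r'$ and $x^*_\tau$ is strictly increasing.*

PROOF:

(i) Marginal benefits are bounded, so $x_\tau$ stays away from $1$ and $r<1$. If $x_\tau>\underline x$, the first-order condition gives
$$x_\tau C'(x_\tau)=\kappa g(r_\tau)\,\mathbb E\psi(x_\tau S)\le\kappa g(0)\,m\,r_\tau .$$
If $r=0$, this forces $x_\tau\to\underline x$. Otherwise, apply Proposition 1 and the closedness of admissibility.

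(ii) The function $\rho(\cdot,\mu_\tau)$ increases strictly and continuously from $\mu_\tau(0)$ to $1$. Let $\chi_\tau$ be its inverse, and let $\nu_{\tau,r}$ be the law of $S$ at strength $\chi_\tau(r)$. Put
$$K_\tau(r)=A(\chi_\tau(r),\nu_{\tau,r})/g(r).$$
By Proposition 1, the pairs $(\chi_\tau(r),\nu_{\tau,r})$ and the values $K_\tau(r)$ converge uniformly on $I$. By openness and compactness, all these pairs are admissible for large $\tau$. The intermediate value theorem gives a root of $K_\tau=\kappa$ in $I$, which is an equilibrium.

(iii) Fix $r''\in(\max\{r',r_c\},1)$. For large $\tau$, the pairs with $r\in[r',r'']$ are admissible as in (ii). Those with $r\ge r''$ have $\chi_\tau(r)>x_c$, so they are admissible by Lemma 2(i).

Also, $K_\tau(r')<\kappa'$ and $K_\tau(r)\to\infty$ as $r\to1$. Hence for $\kappa\ge\kappa'$, the greatest equilibrium corresponds to the largest root of $K_\tau=\kappa$. That root exceeds $r'$ and strictly increases with $\kappa$. ∎

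PROOF OF THEOREM 1:

Part (i) follows from Lemma 3(i). For (iii), choose $r'>r_c$ with $K(r')<\kappa$ and apply Lemma 3(iii).

For (ii), choose $r'$ slightly above an admissible point where $K=\underline\kappa$, so that $K(r')<\kappa$. Condition O and Lemma 3(iii) give $r^*_\tau>r'$. Every limit point $r$ of $r^*_\tau$ has $K(r)=\kappa<\overline\kappa$. Therefore $r<r_c$ and $x^*_\tau\to x_c$.

For existence when $\underline x>0$, fix $x_1\in(\underline x,x_c)$ with $(m-2)x_1\le(m-1)\underline x$. As the common strength ranges over $[\underline x,x_1]$, marginal benefits tend uniformly to zero. So for large $\tau$, all best responses lie in $[\underline x,x_1]$. They are unique by Lemma 2(ii), and hence define a continuous self-map of that interval, which has a fixed point.

Condition O follows from Lemma 2(i) and (1) under dispersion, from Lemma 2(iii) under deterministic depth, and from Lemma 2(ii) in the last case. ∎

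We need three further facts. First, by openness and equicontinuity, there is an $r_0<r_c$, independent of the depth distribution, such that all of $[r_0,1)$ is strictly admissible. By Lemma 3,
$$\text{if }r\in[r_0,r_c),\text{ then every }\kappa\in(K(r),\overline\kappa)\text{ is critical.}\tag{7}$$

Second, put $V=1-U/r_c$ and $J=(\Psi(U)-U)/r_c$. Then $0\le J\le mU/r_c$. Since $z_c^2\phi''(z_c)=-(1+b)r_c$,
$$V(t+1)=V(t)+\tfrac{1+b}2V(t)^2+O(V(t)^3).$$
Thus $1/V(t)-1/V(t+1)\to(1+b)/2$ as $t\to-\infty$. Together with $\Psi'(r_c)=-b$, this yields
$$V(t)\sim\frac2{(1+b)|t|},\qquad J(t)\sim(1+b)V(t)\sim\frac2{|t|}\qquad(t\to-\infty).\tag{8}$$

Third, write $\mathbb EV$ and $\mathbb EJ$ for the means of $V(d-t)$ and $J(d-t)$ under $\mu$. When $M$ is computed from $\nu_r^\mu$,
$$r=r_c(1-\mathbb EV),\qquad M(r)=r+r_c\,\mathbb EJ.\tag{9}$$

PROOF OF THEOREM 2:

(i) Every $r$ is admissible, and (1) gives $M(r)=r$ for $r\le r_c$. The formula follows. If $G$ is nondecreasing, its second term equals $K(r_c)\ge\overline\kappa$. The final claim follows from (4) and Theorem 1.

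(ii) Since $b>0$, (8) gives $t_0,c>0$ such that $J(u)-V(u)\ge c/|u|$ for $u\le-t_0$. Also $J-V\ge-1$ everywhere. Fix $d_0$ with $\mu(d_0)>0$. For large $t$, (9) gives
$$\frac{M(r)}{r_c}-1\ge\frac{c\,\mu(d_0)}{t-d_0}-\mu(\{d>t-t_0\}).$$
The last term is $o(1/t)$ because the mean is finite. So for large $t$, we have $r\in[r_0,r_c)$ and $M(r)>r_c$. Then $K(r)<K(r_c)=\overline\kappa$, and (7) applies.

(iii) Now $\eta>0$ on $(0,z_c]$. So $\Psi$ strictly increases on $[0,r_c]$, with $\Psi'(r_c)=-b>0$. Choose $\beta\in(0,-b)$ such that $\Psi(s)\le r_c-\beta(r_c-s)$ on $[0,r_c]$. For $r\le r_c$, the variable $\phi(x_cS)$ has mean $r$ under $\nu_r$. Hence
$$M(r)\le r_c-\beta(r_c-r)\le r_c\exp(-\beta(r_c-r)).$$
Also $g(r)\le g(r_c)\exp(\beta(r_c-r))$. Thus $K\ge K(r_c)$ on $(0,r_c]$.

The right derivative of $\log K$ at $r_c$ is at most $\beta+b/r_c<0$, so $K(r_c)>\overline\kappa$. By Lemma 3(i), no $\kappa\le\overline\kappa$ is critical. Every larger $\kappa$ is noncritical. ∎

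PROOF OF THEOREM 3:

For the upper bound, it suffices to bound $\overline\kappa/K(r)$ uniformly over $r<r_c$ and over single distributions $\mu$ with atoms at most $a$. The bound then passes to limits. By (4) and (9),
$$\frac{\overline\kappa}{K(r)}=\frac{G(r)}{G(r_c)}+\frac{g(r)}{g(r_c)}\,\mathbb EJ .\tag{10}$$
As $r\to r_c$, uniformly in $\mu$, this gives
$$\overline\kappa/K(r)-1=-(1-\alpha+o(1))\,\mathbb EV+(1+o(1))\,\mathbb EJ.\tag{11}$$
Here $\alpha<1$ because $G'(r_c)>0$.

Fix $\delta\in(0,1)$. By (8), choose $t_0\ge1$ so that for $u\le-t_0$,
$$J(u)\le\frac{2+\delta}{|u|},\qquad V(u)\ge\frac{1-\delta}{1+b}\,J(u).$$
Let $J_1$ be the contribution to $\mathbb EJ$ from depths with $d-t\le-t_0$. The other depths contribute $O_\delta(a)$, since $J\le mU/r_c$ and $U(u+1)/U(u)\to0$ as $u\to\infty$. Splitting $J_1$ at $t-d=1/a$ gives
$$J_1\le(2+\delta)\,a\,\big(\log(1/a)+2\big).$$

In particular, $\mathbb EJ\to0$ uniformly as $a\to0$. Since $G$ is strictly increasing, (10) shows that $K(r)\le\overline\kappa$ forces $r\to r_c$. For such $r$, (11) gives
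$$\frac{\overline\kappa}{K(r)}-1\le\Big(1-\frac{(1-\alpha)(1-\delta)}{1+b}+o(1)\Big)J_1+O_\delta(a).$$
Letting $a\to0$ and then $\delta\to0$ proves the bound.

For optimality, take $\mu$ uniform on $\{1,\dots,L\}$ and $t=L$. By (8), $\mathbb EJ\sim2(\log L)/L$ and $\mathbb EV\sim\mathbb EJ/(1+b)$. Set $\kappa_L=K(r)$ and apply (11) and (7). ∎

### C. *Known Depth*

PROOF OF THEOREM 4:

*Step 1: Monotonicity.* Let $Z(A,s)$ be the set of products $ys$ such that $y$ maximizes $A\phi(ys)-C(y)$. This correspondence is nonempty and has a closed graph. We claim that
$$A<A',\quad s\le s',\quad z\in Z(A,s),\quad z'\in Z(A',s')\quad\Longrightarrow\quad z\le z'.\tag{12}$$
If $z'<z$, then $\underline xs'\le z'<z\le s$, so both values are feasible in both problems. Optimality and convexity of $C$ give
$$A\big(\phi(z)-\phi(z')\big)\ge C(z/s)-C(z'/s)\ge C(z/s')-C(z'/s')\ge A'\big(\phi(z)-\phi(z')\big),$$
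a contradiction.

Put $T_A(s)=\phi(\max Z(A,s))$. This function is jointly upper semicontinuous. By (12) it is nondecreasing in $A$, and letting $A'\downarrow A$ shows that it is nondecreasing in $s$. Its iterates $T_A^d(1)$ therefore decrease to its largest fixed point $\ell(A)$. The function $\ell$ is nondecreasing and upper semicontinuous, hence right-continuous.

*Step 2: Existence, uniqueness, and the limit.* Consider the correspondence on $[0,1]^{\mathbb N}$ that sends $(s_d)_{d\ge1}$ to
$$\prod_{d\ge1}\operatorname{conv}\phi\big(Z(\kappa g(r),s_{d-1})\big),\qquad r=\sum_d\mu_\tau(d)s_d.$$
It has a closed graph and nonempty, compact, convex values. The Kakutani–Fan–Glicksberg theorem gives a fixed point, which is an equilibrium.

Suppose two equilibria had prizes $A<A'$. Induction using (12) would give $s_d\le s'_d$ for all $d$. Then $r\le r'$, so $A'\le A$, a contradiction. The prize is thus unique, and so is reliability.

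Let $(A,r)$ be a limit point of the equilibrium values $(A_\tau,r_\tau)$. Strengths stay away from $1$, so $r<1$ and $A>0$. Take $0<A'<A<A''$. By (12) and induction, for large $\tau$ in the subsequence, every product $z=ys_{d-1}$ used in tier $d$ satisfies
$$\ell(A')\le\phi(z)\le T^d_{A''}(1).\tag{13}$$
Consequently
$$\ell(A-)\le r\le\ell(A),\qquad A=\kappa g(r).\tag{14}$$
Since $\ell$ is nondecreasing and $g$ is strictly decreasing, (14) has at most one solution. So the whole sequence converges, to a limit independent of $(\mu_\tau)$.

*Step 3: Fixed points.* Where $\xi(s)<1$, let
$$H(s)=\xi(s)\,C'(\xi(s))/\Psi(s).$$
If $s>0$ is a fixed point of $T_A$, then $\xi(s)\ge x_c$ is an interior best response, so $A=H(s)$. Conversely, Lemma 2(i) and openness show that $s$ is a fixed point of $T_{H(s)}$ for all $s\in[r_c,1)$ and all $s$ slightly below $r_c$. Since $\xi'(r_c)=0$, the derivative $H'(r_c)$ has the sign of $b$. Also $H(s)\to\infty$ as $s\to1$.

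Let $A_0=\inf\{A:\ell(A)>0\}$. This is positive because $H\ge x_cC'(x_c)/\max\psi$. Put $\kappa_0=A_0/g(0)$. In (14), $r>0$ implies $A\ge A_0$ and hence $\kappa>\kappa_0$. Likewise, $r=0$ implies $A\le A_0$ and $\kappa\le\kappa_0$.

*Step 4: Two estimates for shocks.*

(a) Suppose all products $z$ used in tiers $d\ge D$ are at most some $\bar z\in(0,z_c)$. Put $\lambda=e(\bar z)>1$. Then $\phi(qz)\le q^\lambda\phi(z)$ for $q\le1$ and $z\le\bar z$. Since $(y-\epsilon)^+\le(1-\epsilon)y$, induction gives $s_d^\epsilon\le q_ds_d$, where
$$q_{D-1}=1,\qquad q_d=\big((1-\epsilon)q_{d-1}\big)^\lambda .$$
This implies (6).

(b) Suppose all products used in an initial segment of tiers are at least some $z_1>z_c$. Fix $z_2\in(z_c,z_1)$, and put
$$\theta=e(z_2)<1,\qquad p=1-\epsilon/z_c,\qquad q=p^{\theta/(1-\theta)}.$$
The strengths in these tiers exceed $z_c$, so $y-\epsilon\ge py$. For small $\epsilon$, we have $pqz_1\ge z_2$. Then for $z\ge z_1$,
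$$\phi(pqz)\ge(pq)^\theta\phi(z)=q\phi(z).$$
By induction, $s^\epsilon_d\ge qs_d$ throughout the segment. The loss there is $O(\epsilon)$, uniformly in $d$.

*Step 5: The case $b>0$.* The function $H$ strictly increases on $[r_c,1)$ and near $r_c$. Put $A_1=H(r_c)=\overline\kappa g(r_c)$. Step 3 gives $A_0<A_1$ and $\ell(A_1-)=\ell(A_1)=r_c$. It also gives $\ell<r_c$ below $A_1$ and $\ell>r_c$ above $A_1$. Hence $\kappa_0<\overline\kappa$, and by (14), $A-A_1$ has the sign of $\kappa-\overline\kappa$.

If $\kappa\in(\kappa_0,\overline\kappa)$, choose $A''\in(A,A_1)$ and $D$ with $T^D_{A''}(1)<r_c$. Then (13) and Step 4(a) give (6), and hence fragility. If $\kappa>\overline\kappa$, choose $A'\in(A_1,A)$. Then (13) and Step 4(b) give robustness.

*Step 6: The case $b<0$.* To the left of $r_c$, $\xi$ decreases and $\Psi$ increases, so $H$ decreases. Also $H'(r_c)<0$. Therefore $A_0=\min H$, and all minimizers exceed some $r_2>r_c$.

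Let $\kappa>\kappa_0$, so that $A\ge A_0$. If $A>A_0$, robustness follows from (13) and Step 4(b).

Suppose instead that $A=A_0$. Since $m=2$, best responses are unique by Lemma 2(ii). So $T$ is continuous, and $s_d=T_{A_\tau}(s_{d-1})$ is nonincreasing in $d$. For $A'<A_0$, we have $T_{A'}(s)<s$ for all $s>0$. Hence $T_{A_0}(s)\le s$, with strict inequality on $(0,r_2]$ by Step 3.

Given $\delta\in(0,r_2)$, there is thus a $\gamma>0$ such that $T_{A_\tau}(s)\le s-\gamma$ on $[\delta,r_2]$ for large $\tau$. The tiers fall into three consecutive groups:

- Tiers with $s_d>r_2$ lose $O(\epsilon)$, by Step 4(b).
- At most $1+1/\gamma$ tiers have $s_d\in[\delta,r_2]$. They lose $O_\delta(\epsilon)$, because $\phi$ is Lipschitz.
- All remaining tiers lose at most $\delta$.

Letting $\epsilon\to0$ and then $\delta\to0$ proves robustness. ∎

### D. *The Results of Section V*

PROOF OF PROPOSITION 2:

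Pass to a subsequence along which $\sigma_\tau\to\sigma$, the law of $S$ tends to $\nu\ne\delta_0$, and the prize tends to $A$. The maps $F_\tau(s)=\int\phi(ys)\,\sigma_\tau(dy)$ converge uniformly to the corresponding map $F$. Tier reliabilities decrease in $d$, so
$$\mathbb E|S-F_\tau(S)|=\sum_{d\ge1}\mu_\tau(d)(s_{d-1}-s_d)\le\max_d\mu_\tau(d)\to0 .$$
Thus every $s>0$ in the support of $\nu$ is a fixed point of $F$. Also $s<1$, because strengths stay away from $1$.

Monotonicity gives $F_\tau(u)\le u$ on each interval $[s_d,s_{d-1}]$. Hence $F(u)\le u$ for $u>s$, and $F'(s)\le1$. Equivalently,
$$\int(\psi-\phi)(ys)\,\sigma(dy)\le0 .$$
Let $\bar y=\max\operatorname{supp}\sigma$. Since $\psi>\phi$ on $(0,z_c)$, we must have $\bar ys\ge z_c$. Moreover, $s\le\phi(\bar ys)\le\bar ys/x_c$ gives $\bar y\ge x_c$.

Now $\bar y$ is a limit of best responses $y_\tau$, which are interior for large $\tau$. By Lemma 2(i), $(\bar y,\nu)$ is strictly admissible. By openness, $y_\tau$ is the only best response for large $\tau$. ∎

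PROOF OF PROPOSITION 3:

Take $\underline x=0$ and $C(y)=y^2+\delta y^3/(1-y)$. Choose $\delta>0$ small enough that $\theta:=x_cC'(x_c)/C(x_c)<3$. A reliability $r\le r_c$ is inadmissible if $M(r)>\theta r$, because deviating to $y=0$ is then profitable.

Let depth be $\tau$ with probability $p$ and $2\tau$ otherwise. For $s\in(0,r_c]$,
$$M(ps)=p\Psi(s),\qquad M\big(pr_c+(1-p)s\big)=pr_c+(1-p)\Psi(s).$$
Since $\Psi(s)/s\to3$ as $s\to0$, all $r$ below some $r_1\in(0,pr_c)$ are inadmissible. For small $p$, so are all $r$ in some nondegenerate interval $[r_2,r_3]\subset(pr_c,r_c)$.

Admissibility does not involve $g$. Choose $g(r_2)/g(r_3)$ so large that
$$k_1:=\max_{[r_1,r_2]}K<\min_{[r_3,1)}K=:k_2\le\overline\kappa .$$
By Lemma 3(i), every $\kappa\in(k_1,k_2)$ is unproductive.

By Lemma 2, all reliabilities near $pr_c$ are strictly admissible. Since $b>0$, $K$ strictly increases just to the left of $pr_c$. Lemma 3(ii) then gives an open interval of productivities below $k_1$ with $\liminf r_\tau^*>0$. These are critical by Lemma 3(i). ∎
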